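\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Volume continuity for area-minimizing hypersurfaces]
{A short proof of volume continuity for area-minimizing hypersurfaces under lower Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ding's theorem that the volume of area-minimizing hypersurfaces is continuous under non-collapsed Gromov--Hausdorff convergence with Ricci curvature bounded below, and that the limit is area-minimizing when the ambient limit is smooth. The continuity comes from one inequality for the signed distance function on a smooth manifold, followed by one blow-up. We also state a multiplicity one condition which is implicit in the original proof, and show that it is necessary.
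\end{abstract}

\maketitle

\section{Introduction}

A sequence of minimizing boundaries in an open subset of $\R^{n+1}$ subconverges to a minimizing boundary, and the area measures converge as well (see \cite[\S\S34, 37]{S}). If the ambient manifold varies subject only to a lower Ricci bound, its limit may be singular, and the Euclidean proof no longer applies. Ding \cite{D} showed that the areas still converge in the absence of collapsing. This is a codimension one counterpart of the volume convergence theorem of Colding \cite{C} and Cheeger--Colding \cite{CC}. Our purpose is to deduce it from their work by a short argument.

Let $N_i$ be complete smooth $(n+1)$-dimensional Riemannian manifolds with
\[
\Ric\ge-n\kappa^2\ \text{ on }B_{1+\kappa'}(p_i),\qquad \HH^{n+1}(B_1(p_i))\ge v,
\]
where $\kappa\ge0$ and $\kappa',v>0$. Suppose that $\overline{B_1(p_i)}$ converges to $\overline{B_1(p_\infty)}$ in the Gromov--Hausdorff sense, with approximating maps $\Phi_i$. Let $M_i$ be area-minimizing hypersurfaces in $B_1(p_i)$, with $\partial M_i\subset\partial B_1(p_i)$, such that $\Phi_i(M_i)$ has a Hausdorff limit $M_\infty$. As in \cite{D}, each $M_i$ carries a minimizing current of multiplicity one and has a unit normal field on its regular part. It need not bound a set, and $N_i$ need not be orientable.

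We say that the sequence has \emph{multiplicity one} if the following holds.
\begin{itemize}
\item[$(*)$] For $\HH^n$-a.e.\ $x\in M_\infty\cap B_1(p_\infty)$ there are $r>0$ and $x_i\to x$ such that, for large $i$, $M_i\cap B_r(x_i)$ is the boundary of a perimeter-minimizing set in $B_r(x_i)$.
\end{itemize}

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{D}}]\label{main}
Let $\Omega\subset\subset B_1(p_\infty)$ and $\Omega_i\subset B_1(p_i)$ be open sets such that $\Phi_i(\Omega_i)\to\Omega$ in the Hausdorff sense. If $s>0$ and the $s$-neighborhood $B_s(\Omega)$ is relatively compact in $B_1(p_\infty)$, then
\begin{equation}\label{lower}
\HH^n(M_\infty\cap B_s(\Omega))\le\liminf_{i\to\infty}\HH^n(M_i\cap B_s(\Omega_i)).
\end{equation}
If the sequence has multiplicity one, then
\begin{equation}\label{upper}
\limsup_{i\to\infty}\HH^n(M_i\cap\overline{\Omega_i})\le\HH^n(M_\infty\cap\overline\Omega)<\infty,
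\end{equation}
and $M_\infty$ is area-minimizing in $B_1(p_\infty)$ whenever this ball is a smooth Riemannian manifold.
\end{theorem}

Condition $(*)$ is absent from the statement in \cite{D}, but it is used there: the proof of \cite[Theorem 4.4]{D} treats $M_i$ as a minimizing boundary in small balls. Without it, \eqref{upper} is false. The two hyperplanes $\{x_{n+1}=\pm1/i\}$, oriented alike, are calibrated by $dx_1\wedge\dots\wedge dx_n$, and they converge to a single hyperplane. Dividing by the glide reflection $(x_1,x',x_{n+1})\mapsto(x_1+\frac12,x',-x_{n+1})$ makes this example connected. Proposition \ref{nec} shows that, up to passing to subsequences, $(*)$ is \emph{equivalent} to \eqref{upper}. It holds automatically for minimizing boundaries, and for hypersurfaces which also minimize mod $2$.

Ding first treats smooth limits, using rectifiability and Minkowski content. He then proves effective partial regularity estimates, and reaches singular limits by covering arguments. For boundaries there is a second route, through the theory of $\mathrm{RCD}$ spaces. It combines the stability of minimizers (see Mondino--Semola \cite{MS}) with the De Giorgi theory of Ambrosio--Bru\`e--Semola \cite{ABS} and Bru\`e--Pasqualetto--Semola \cite{BPS}, which identifies perimeter with Hausdorff measure.

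Our proof needs no rectifiability, $\epsilon$-regularity or calculus on the limit space. Let $u$ be the signed distance from a minimizing boundary in a smooth manifold, $\mu$ the area measure of the boundary, and $G_t$ the part of it touched by an interior ball of radius $t$. In \S3 we show that
\[
\int\varphi\,d\mu-Ct\le\frac1t\int_{\{t<u<2t\}}\varphi\le\int_{G_t}\varphi\,d\mu+Ct
\]
for normalized Lipschitz functions $\varphi\ge0$, with $C=C(n)$. The outer terms say that most points are touched by balls. This survives in the limit, and forces the blow-ups of $u$ to be linear at almost every point of the limit hypersurface. The middle term says that $u$ and the ambient volume determine $\mu$. Hence the blow-ups of the limit measure are flat with density one, and the measure is $\HH^n$. This is carried out in \S4, which finishes the proof of volume continuity for boundaries. In \S5 we reduce general hypersurfaces to boundaries, and in \S6 we prove the minimizing property in smooth limits.

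\textbf{Remark.} Both halves of the inequality have predecessors. The comparison of area with the volume of a tube, by minimality and the Heintze--Karcher inequality \cite{HK}, is in \cite[\S\S3, 4]{D}. An estimate for the points without touching balls is due to Mondino--Semola \cite[\S6]{MS}, who prove it in $\mathrm{RCD}$ spaces on top of the theory just described. Our contribution is to use this estimate on the smooth manifolds, where it is elementary, as the tool that identifies the limit measure. We do not treat the dimension estimates of \cite[Theorem 1.2]{D}.

\section{Preliminary}

Write $X_i=B_1(p_i)$ and $X=B_1(p_\infty)$. We embed their closures isometrically in a compact metric space $(Z,d)$ so that $p_i\to p_\infty$ and $\sup_y d(y,\Phi_i(y))\to0$. Put
\[
Z_0=\{d(\cdot,p_\infty)<1\},\quad \m_i=\HH^{n+1}\res X_i,\quad \m=\HH^{n+1}\res X,\quad \mu_i=\HH^n\res M_i.
\]
Weak convergence $\wto$ in an open set $O$ is tested against $C_c(O)$. Let $\omega_n$ be the volume of the unit ball in $\R^n$. The letters $c,C$ denote positive constants independent of $i$. By the Bishop--Gromov inequality there is $r_0\in(0,(1+\kappa)^{-1})$ such that
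\begin{equation}\label{vol}
cr^{n+1}\le\vol B_r(y)\le Cr^{n+1}\qquad\text{for }y\in X_i,\ r\le r_0.
\end{equation}
We use the following standard results.

\smallskip
\textbf{(A)} \emph{Ricci limits} (\cite{C}, \cite[\S\S5, 6]{CC}). We have $\m_i\wto\m$ in $Z_0$, and likewise for rescaled sequences. Let $\mathcal R$ be the set of points of $X$ at which every tangent cone is $\R^{n+1}$. Then $\dim(X\setminus\mathcal R)\le n-1$, so $\HH^n(X\setminus\mathcal R)=0$.

\smallskip
\textbf{(B)} \emph{Densities} (\cite[Theorem 3.2]{S}). Let $\mu$ be a finite Borel measure on $Z$, let $A$ be a Borel set, and put $\Theta(x)=\limsup_{r\to0}\mu(B_r(x))/(\omega_nr^n)$. If $\Theta\ge a$ on $A$, then $\mu(A)\ge a\HH^n(A)$. If $\Theta\le a$ on $A$, then $\mu(A)\le2^na\HH^n(A)$.

\smallskip
\textbf{(C)} \emph{Minimizers in a smooth manifold $U$} (\cite[\S\S33--37]{S}). A \emph{cycle} is an integer multiplicity rectifiable $n$-current $T$ with $\partial T=0$ in $U$; its mass measure is $\|T\|$. It is \emph{minimizing} if adding a compactly supported cycle never decreases the mass. An area-minimizing hypersurface $M$ is the support of a minimizing cycle $\cur M$ of multiplicity one. A \emph{minimizing boundary} is the support $\Sigma$ of $|D\chi_E|$, where $E$ minimizes perimeter in $U$. We take $E$ open with $\partial E\cap U=\Sigma$; then $|D\chi_E|=\HH^n\res\Sigma$. Both $M$ and $\Sigma$ are smooth and minimal outside a closed set of dimension at most $n-7$. Moreover, $\Sigma$ is smooth near any point where it is touched by a ball in its complement, since the tangent cones there lie in a half-space and so are hyperplanes. This is the observation used by Gromov in \cite[Appendix C]{G}.

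\smallskip
The last two results are needed only in \S\S5, 6.

\smallskip
\textbf{(D)} \emph{Potentials and sheets} (\cite[\S\S27, 33, 37]{S}). Let $U$ be connected and oriented, and suppose that every loop in $U$ has intersection number zero with a cycle $T$. Then $T=\partial(w\cur U)$ and $\|T\|=|Dw|$ for an integer-valued $w\in BV_{loc}(U)$. This \emph{potential} is unique up to adding an integer, and changes sign with the orientation of $U$. If $T=\cur M$ is minimizing, the sets $\{w\ge k\}$ minimize perimeter. We call their boundaries $M^k$ the \emph{sheets} of $M$. Their union is $M$, and $\HH^n\res M=\sum_k\HH^n\res M^k$.

\smallskip
\textbf{(E)} \emph{Reifenberg's theorem} (\cite[Appendix 1]{CC}, \cite[Theorem 7.10]{CJN}). For $\epsilon>0$ there is $\delta=\delta(n,\epsilon)>0$ with the following property. Suppose that a ball $B_{10r}(q)$ in a complete $(n+1)$-manifold has $\Ric\ge-\delta r^{-2}$ and is $\delta r$-close to $B_{10r}(0)\subset\R^{n+1}$ in the Gromov--Hausdorff sense. Then some open subset containing $B_r(q)$ is mapped onto a Euclidean ball by a homeomorphism that changes distances by at most $\epsilon r$.

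\smallskip
In particular, if $x\in\mathcal R$, then $M_i$ has a potential $w_i$ in a fixed neighborhood of $x$ for all large $i$. If $M_i$ also minimizes mod $2$, the set where $w_i$ is odd minimizes perimeter, and $(*)$ follows from (A).

\section{Volume estimates for minimizing boundaries}

Let $B_{10}(q)$ be a ball with $\Ric\ge-n$ in a complete $(n+1)$-manifold, and write $B_r=B_r(q)$. Let $\Sigma=\partial E\cap B_{10}$ be a minimizing boundary through $q$, and put $\mu=\HH^n\res\Sigma$. Define $u=d(\cdot,\Sigma)$ on $E$ and $u=-d(\cdot,\Sigma)$ elsewhere. Then $u$ is $1$-Lipschitz on $B_3$, because a segment from $E$ to its complement meets $\Sigma$. For $0<t<1$ let
\[
G_t=\{x\in\Sigma\cap\overline{B_2}:\ u(y)=d(x,y)=t\text{ for some }y\}.
\]
These sets are compact, and $G_s\subset G_t$ for $s\ge t$.

\begin{lemma}\label{key}
There is $C=C(n)$ such that
\begin{equation}\label{bounds}
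C^{-1}\vol B_1\le\mu(\overline{B_2})\le C.
\end{equation}
Moreover, if $\varphi$ is $1$-Lipschitz with $0\le\varphi\le1$ and $\spt\varphi\subset B_1$, then for $0<t\le\frac12$
\begin{equation}\label{slab}
\int\varphi\,d\mu-Ct\le\frac1t\int_{\{t<u<2t\}}\varphi\le\int_{G_t}\varphi\,d\mu+Ct.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le f\le1$ be Lipschitz with support in $B_4$. The superlevel sets of $(1-f)\chi_E$ at levels in $(0,1)$ are competitors for $E$. By the coarea formula,
\[
\mu(B_4)\le|D((1-f)\chi_E)|(B_4)\le\int_{B_4}(1-f)\,d\mu+\int_E|\nabla f|,
\]
that is,
\begin{equation}\label{trace}
\int f\,d\mu\le\int_E|\nabla f|.
\end{equation}
A cut-off function gives $\mu(\overline{B_2})\le\vol B_3\le C$.

Let $y\in B_1$ with $u(y)=s>0$. A point $x\in\Sigma$ nearest to $y$ lies in $G_s$. By (C), $\Sigma$ is smooth near $G_s$, and $y=\exp_x(s\mathbf n)$ for the inner unit normal $\mathbf n$. Since $\Sigma$ is minimal, the Heintze--Karcher inequality \cite{HK} bounds the Jacobian of $(x,s)\mapsto\exp_x(s\mathbf n)$ by $\cosh^ns$ when $x\in G_s$. For $\psi\ge0$ and $0\le a<b\le1$, the area formula therefore gives
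\begin{equation}\label{HK}
\int_{B_1\cap\{a<u<b\}}\psi\le\cosh^nb\int_a^b\int_{G_s}\psi(\exp_x(s\mathbf n))\,d\mu(x)\,ds.
\end{equation}
In particular,
\begin{equation}\label{tube}
\vol(B_1\cap\{0<u<b\})\le Cb\,\mu(\overline{B_2}).
\end{equation}
Taking $b=1$ on both sides of $\Sigma$ completes the proof of \eqref{bounds}.

For the second inequality in \eqref{slab}, take $\psi=\varphi$, $a=t$ and $b=2t$ in \eqref{HK}, and use $G_s\subset G_t$ and $\varphi(\exp_x(s\mathbf n))\le\varphi(x)+2t$. For the first, take $f=\varphi\min\{1,(2-u/t)_+\}$ in \eqref{trace}. This gives
\[
\int\varphi\,d\mu\le\frac1t\int_{\{t<u<2t\}}\varphi+\vol(B_1\cap\{0<u<2t\}),
\]
and the last term is at most $Ct$ by \eqref{tube}.
\end{proof}

By \eqref{vol}, \eqref{bounds} and scaling, a minimizing boundary $\Sigma$ in $B_{5r}(y)\subset X_i$, with $y\in\Sigma$ and $r\le r_0$, satisfies
\begin{equation}\label{ahlfors}
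cr^n\le\HH^n(\Sigma\cap\overline{B_r(y)})\le Cr^n.
\end{equation}

\section{Convergence for minimizing boundaries}

From now on balls are taken in $Z$, unless we say otherwise.

\begin{theorem}\label{bdry}
Let $O\subset\subset Z_0$ be open. Let $\Sigma_i$ be minimizing boundaries in $O\cap X_i$ which converge, locally in $O$ in the Hausdorff sense, to a relatively closed set $\Sigma$. Then $\HH^n\res\Sigma_i\wto\HH^n\res\Sigma$ as Radon measures in $O$.
\end{theorem}

\begin{proof}
The statement is local, and it is trivial away from $\Sigma$. Fix $q\in\Sigma$ and $q_i\in\Sigma_i$ with $q_i\to q$. After one rescaling, Lemma \ref{key} applies around each $q_i$. Put $B=B_1(q)$ and $\nu_i=\HH^n\res\Sigma_i$. Along a subsequence, $\nu_i\wto\nu$ in $B$, and the signed distances $u_i$ converge to a $1$-Lipschitz function $u$ on $B_3(q)\cap X$. It suffices to show that $\nu=\HH^n\res\Sigma$ in $B$. The measure $\nu$ is carried by $\Sigma$. By \eqref{ahlfors} and (B), it has the same null sets in $B$ as $\HH^n\res\Sigma$.

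\smallskip
\emph{Step 1: a normal segment passes through almost every point.} Let $K_{t,i}$ be the intersection of the sets $G_t$ for the two sides of $\Sigma_i$. Let $K_t$ be the compact set of all subsequential limits of points $x_i\in K_{t,i}$. Take a $1$-Lipschitz function $0\le\varphi\le1$ with compact support in $B$. By \eqref{slab},
\[
\int_{K_{t,i}}\varphi\,d\nu_i\ge\int\varphi\,d\nu_i-4Ct.
\]
Each neighborhood of $K_t$ contains $K_{t,i}$ for large $i$, so the same inequality holds for $K_t$ and $\nu$. Letting $t\to0$ and using (A), we find a Borel set
\[
A\subset B\cap\mathcal R\cap\bigcup_{t>0}K_t
\]
of full measure in $B$ for $\nu$, and hence also for $\HH^n\res\Sigma$. If $x\in K_t$, a limit of normal geodesics to $\Sigma_i$ gives a $1$-Lipschitz curve $\gamma:[-t,t]\to X$ with
\[
\gamma(0)=x,\qquad u(\gamma(s))=s.
\]

\smallskip
\emph{Step 2: blow-up.} Let $x\in A$ and $r_j\to0$. Along a subsequence, $(X,d/r_j,x)$ converges to $(\R^{n+1},0)$, and $u/r_j$, $\gamma(r_j\,\cdot)$, $r_j^{-n}\nu$ converge to limits $u^*$, $\gamma^*$, $\nu^*$. Both $u^*$ and $\gamma^*$ are $1$-Lipschitz, and $u^*(\gamma^*(s))=s$ for all $s\in\R$. Hence $\gamma^*(s)=se$ for a unit vector $e$, and
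\[
s-|z-se|\le u^*(z)\le|z+se|-s.
\]
Letting $s\to\infty$ gives $u^*(z)=\langle z,e\rangle$. (This is the familiar proof of differentiability along transport rays; compare \cite{EG}.)

If $i_j\to\infty$ fast enough, then $(\R^{n+1},u^*,\nu^*)$ is also the limit of $(X_{i_j},u_{i_j},\nu_{i_j})$ rescaled by $r_j^{-1}$, with base points on $\Sigma_{i_j}$. Let $\varphi\ge0$ be Lipschitz with compact support in some $B_R(0)$, and extend it to the space in which this convergence takes place. Apply \eqref{slab} in $X_{i_j}$ at scale $Rr_j$. Since the level sets of $u^*$ have volume zero, volume convergence gives
\[
\left|\int\varphi\,d\nu^*-\frac1\tau\int_{\{\tau<\langle z,e\rangle<2\tau\}}\varphi\,dz\right|\le C_\varphi\tau
\qquad\text{for small }\tau>0.
\]
Letting $\tau\to0$, we obtain
\begin{equation}\label{flat}
\nu^*=\HH^n\res e^\perp.
\end{equation}

\smallskip
\emph{Step 3: comparison with $\HH^n$.} By \eqref{flat}, $\nu(B_r(x))/(\omega_nr^n)\to1$ for every $x\in A$. Thus $\nu\ge\HH^n$ on $A$ by (B).

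Conversely, let $U_j\subset X$ be closed sets containing $x\in A$, with $0<r_j=\diam U_j\to0$. Along a subsequence as in Step 2, their rescalings converge to a compact set $U^*$ of diameter $1$. By \eqref{flat} and the isodiametric inequality in $e^\perp$,
\[
\limsup_{j\to\infty}r_j^{-n}\nu(U_j)\le\nu^*(U^*)\le2^{-n}\omega_n.
\]
Now fix $\epsilon>0$ and a Borel set $A'\subset A$. Let $A'_k$ consist of the points $x\in A'$ such that
\[
\nu(U)\le(1+\epsilon)2^{-n}\omega_n(\diam U)^n
\]
for all closed $U\subset X$ with $x\in U$ and $\diam U<1/k$. We have just shown that the sets $A'_k$ increase to $A'$. By the definition of Hausdorff measure, each has outer $\nu$-measure at most $(1+\epsilon)\HH^n(A')$. Letting $k\to\infty$ and $\epsilon\to0$ gives $\nu(A')\le\HH^n(A')$.
\end{proof}

\section{Continuity for the volume of general hypersurfaces}

We now apply Theorem \ref{bdry} to the sheets of $M_i$.

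\begin{lemma}\label{sheets}
Let $x\in X$, $r\le r_0$ and $B_{10r}(x)\subset\subset Z_0$. Suppose that $M_i$ has a potential on $B_{10r}(x)\cap X_i$ for large $i$, and that $\mu_i(B_{2r}(x))$ is bounded. Along a subsequence, a fixed finite number of sheets $M_i^k$ meet $B_r(x)$, they converge to closed sets $M_\infty^k$, and
\begin{equation}\label{sum}
\mu_i\wto\sum_k\HH^n\res M_\infty^k\ \ge\ \HH^n\res M_\infty\qquad\text{in }B_r(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ahlfors}, a sheet meeting $B_r(x)$ has area at least $cr^n$ in $B_{2r}(x)$. So the number of such sheets is bounded. Pass to a subsequence along which it is constant and each sheet converges. The limits cover $M_\infty\cap B_r(x)$, and Theorem \ref{bdry} gives \eqref{sum}.
\end{proof}

The next lemma rules out concentration of area on the null set excluded in $(*)$.

\begin{lemma}\label{growth}
Assume $(*)$. Every $x\in X$ has a neighborhood $O$ such that $\mu_i(O\cap B_s(y))\le Cs^n$ for all $y\in Z$, all $s>0$ and all large $i$.
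\end{lemma}

\begin{proof}
Take $x_i\in X_i$ with $x_i\to x$, and a small $R>0$. In this proof, balls about $x_i$ are balls of $N_i$. Suppose first that $N_i$ is oriented.

We find a potential by Anderson's argument on short loops \cite{An}. Let $\sigma$ be a loop at $x_i$ of length $\ell\le R/4$ whose intersection number with $M_i$ is not zero. Then $\sigma$ has infinite order in $\pi_1(B_R(x_i))$. Lift $B_{R/4}(x_i)$ along minimal geodesics from $x_i$ to a set $D$ in the universal cover of $B_R(x_i)$. The sets $\sigma^jD$, $0\le j\le R/(4\ell)$, are disjoint and lie in a ball of radius $R/2$. Bishop's inequality and \eqref{vol} give $\ell\ge cR$. The group $\pi_1(B_{20r}(x_i))$ is generated by loops shorter than $60r$. Hence $M_i$ has a potential on $B_{20r}(x_i)$ for some $r>0$ independent of $i$.

Let $k_i$ be the number of sheets meeting $B_r(x_i)$; we may assume $k_i\ge1$. Let $\nu_i$ be the average of their area measures, restricted to $B_{2r}(x_i)$. By \eqref{ahlfors},
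\[
\nu_i(Z)\ge cr^n,\qquad \nu_i(B_s(y))\le Cs^n,\qquad \nu_i\le\mu_i/k_i.
\]
So any weak limit of the $\nu_i$ is a nonzero measure on $M_\infty$ which vanishes on $\HH^n$-null sets. Its support therefore contains a point at which the property in $(*)$ holds. Near that point $\mu_i$ is bounded, by \eqref{ahlfors}. Thus no subsequence of $k_i$ tends to infinity. Since $\mu_i\le k_i\nu_i$ on $B_r(x_i)$, the lemma follows.

If $N_i$ is not orientable, the orientation and the normal of $M_i$ orient $TN_i$ along the regular part of $M_i$. This lifts the regular part injectively to the orientation cover. The lift is a cycle, because the singular set is $\HH^{n-1}$-null \cite[4.1.20]{F}. It is minimizing, because the projection does not increase mass (compare \cite[Lemma 3.3]{D}). Repeat the argument with the sheets around both lifts of $x_i$, and project their area measures to $N_i$. The only change is that now $\nu_i\le2\mu_i/k_i$.
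\end{proof}

\begin{proof}[Proof of \eqref{lower} and \eqref{upper}]
For \eqref{lower} we may assume that the lower limit is a finite limit $L$. Put $O=\{z\in Z_0:d(z,\Omega)<s\}$. For compact $K\subset O$ and large $i$ we have $K\cap X_i\subset B_s(\Omega_i)$. Hence a subsequence of $\mu_i$ converges in $O$ to a measure $\mu$ with $\mu(O)\le L$. By (E) and Lemma \ref{sheets}, $\mu\ge\HH^n\res M_\infty$ near every point of $\mathcal R\cap O$. By (A) this holds on all of $O$, which gives \eqref{lower}.

Now assume $(*)$. By Lemma \ref{growth} and (B), the $\mu_i$ are locally bounded, and each subsequential limit vanishes on $\HH^n$-null sets. By Theorem \ref{bdry}, this limit equals $\HH^n\res M_\infty$ near $\HH^n$-almost every point of $M_\infty\cap X$. Therefore
\begin{equation}\label{weak}
\mu_i\wto\HH^n\res M_\infty\qquad\text{as Radon measures in }Z_0.
\end{equation}
For small $\delta>0$ the set $\{d(\cdot,\Omega)\le\delta\}$ is compact in $Z_0$, and it contains $\overline{\Omega_i}$ for large $i$. Applying \eqref{weak} to it and letting $\delta\to0$ gives \eqref{upper}.
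\end{proof}

\begin{proposition}\label{nec}
The inequalities \eqref{upper} hold for all $\Omega$ and $\Omega_i$ if and only if every subsequence of $M_i$ has a further subsequence satisfying $(*)$.
\end{proposition}

\begin{proof}
Sufficiency follows from what we have just proved. Conversely, \eqref{upper} implies that the $\mu_i$ are locally bounded and that their weak limits are at most $\HH^n\res M_\infty$. Cover $\mathcal R$ by countably many balls as in Lemma \ref{sheets}, and take a diagonal subsequence. By \eqref{sum}, almost every point of $M_\infty$ in such a ball lies on exactly one $M_\infty^k$. In a fixed neighborhood of that point, $M_i$ coincides with the minimizing boundary $M_i^k$ for large $i$.
\end{proof}

\section{Minimizing property in smooth limits}

It remains to prove the last assertion of Theorem \ref{main}. We mollify the potential of a competitor, move it to $X_i$, and round it to an integer-valued function. A competitor need not be homologous to $M_\infty$, so we work with local potentials. They are patched by slicing, as in the Euclidean compactness theorem \cite[34.5]{S}.

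\begin{theorem}
Assume $(*)$, and let $X$ be smooth. Then $M_\infty$ is area-minimizing in $X$.
\end{theorem}

\begin{proof}
Put $\mu=\HH^n\res M_\infty$. It suffices to find, in each open $W\subset\subset X$, a minimizing cycle $T$ with $\|T\|=\mu$. Indeed, by \cite[34.5]{S} an exhaustion of $X$ then gives such a cycle in $X$, and it has multiplicity one.

Fix a Lipschitz function $\eta:Z\to[0,1]$ with compact support $K\subset Z_0$ and $\eta=1$ near $\overline W$. Put $\eta_0=1-\eta$. Cover $K\cap X$ by finitely many balls $V_a=B_r(x_a)$, $a\ge1$, with $x_a\in K\cap X$, and put $V_a^*=B_{5r}(x_a)$. We take $r$ so small that the balls $B_{200r}(x_a)\cap X$ are convex, that (E) applies at this scale in $X_i$ with a small $\epsilon$ for large $i$, and that
\begin{equation}\label{outer}
V_a^*\cap W=\emptyset\quad\text{whenever}\quad V_a\cap\spt\eta_0\ne\emptyset.
\end{equation}
Near $X$ write $\eta=\sum_{a\ge1}\eta_a$, with Lipschitz $\eta_a\ge0$ compactly supported in $V_a$.

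\smallskip
\emph{Step 1: the cycle $T$.} Compose the charts from (E) with suitable Euclidean isometries and with $\exp_{x_a}$. For large $i$ this gives embeddings $h_a:B_{100r}(x_a)\cap X_i\to X$ which move points by less than $r$. Orient each $B_{200r}(x_a)\cap X$ arbitrarily, and pull the orientation back by $h_a$. If $V_a$ meets $V_b$, then $h_bh_a^{-1}$ is defined on $B_{50r}(x_a)\cap X$, by invariance of domain. It moves points by less than $2r$, so it preserves orientation. Thus the orientations of $V_a^*$ and $V_b^*$ differ by the same sign $\varepsilon_{ab}$ on $X_i$ as on $X$.

Lemma \ref{sheets} applies to $B_{10r}(x_a)$. In particular, $M_i$ has uniformly bounded potentials $w_{a,i}$ on $V_a^*\cap X_i$. They are locally constant off $M_i$. Along a subsequence they are therefore eventually equal to a constant $w_a(x)$ near each $x\in V_a^*\cap X\setminus M_\infty$. Up to a null set, $\{w_a\ge k\}$ is an open set whose boundary lies in the limit $M_\infty^k$ of the $k$-th sheet. Its perimeter measure is thus at most $\HH^n\res M_\infty^k$ \cite[Proposition 3.62]{AFP}. By \eqref{sum} and \eqref{weak}, $|Dw_a|\le\mu$.

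If $V_a$ meets $V_b$, then $w_{a,i}-\varepsilon_{ab}w_{b,i}$ is constant on each ball of $X_i$ inside $V_a^*\cap V_b^*$. Hence $w_a-\varepsilon_{ab}w_b$ is constant on the convex set $V_a^*\cap V_b^*\cap X$, and for large $i$
\begin{equation}\label{const}
w_{a,i}-\varepsilon_{ab}w_{b,i}\ \text{ equals this constant on }V_a\cap X_i.
\end{equation}
So the $w_a$ are potentials of one cycle $T$ in $\bigcup_aV_a\cap X$, and $\|T\|\le\mu$. We shall prove that
\begin{equation}\label{goal}
\int\eta\,d\mu\le\int\eta\,d\|T+Y\|
\end{equation}
for every cycle $Y$ with compact support in $W$. The case $Y=0$ gives $\|T\|=\mu$ on $\{\eta>0\}$, and the general case then says that $T$ is minimizing in $W$.

\smallskip
\emph{Step 2: competitors in $X_i$.} Let $s_a$ be the sum of $w_a$ and a potential of $Y$ on $V_a^*\cap X$. We take the latter to be zero if $V_a^*$ misses $W$. If $V_a$ meets $V_b$, then $s_a=g_{ab}(s_b)$ on $V_a^*\cap V_b^*\cap X$, where $g_{ab}(t)=\varepsilon_{ab}t+k_{ab}$ with $k_{ab}\in\mathbb Z$. If $V_a,V_b,V_c$ have a common point, then $g_{ab}g_{bc}=g_{ac}$, as one sees on $V_a\cap X$.

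Let $f_a$ be Lipschitz functions on $Z$, to be chosen later, and let $\lambda,\tau\in(0,1)$. Put $\zeta_0=0$ and $\zeta_b=\eta_1+\dots+\eta_b$. Partition $X_i$ into the sets
\[
P_0=\{\eta\le\tau\},\qquad P_b=\{\zeta_{b-1}\le\tau<\zeta_b\}\quad(b\ge1).
\]
For every $b\ge0$, a point $y$ belongs to $P_b$ for a set of $\tau$ of measure $\eta_b(y)$. On $V_a\cap X_i$ define
\[
\sigma_a=w_{a,i}\ \text{ on }P_0,\qquad \sigma_a=g_{ab}(\lfloor f_b+\lambda\rfloor)\ \text{ on }P_b\quad(b\ge1).
\]
Then $\sigma_a=g_{ac}(\sigma_c)$ on $V_a\cap V_c\cap X_i$; on $P_0$ this follows from \eqref{outer} and \eqref{const}. So for almost all $(\lambda,\tau)$ the $\sigma_a$ are potentials of one cycle, which extends by $\cur{M_i}$ outside $K$. By minimality its mass on $K$ is at least $\mu_i(K)$.

We average this inequality over $\lambda$ and $\tau$. The mass consists of the variation inside the sets $P_b$ and of the jumps across the level sets $\{\zeta_b=\tau\}$. For the first part we use $\int_0^1|D\lfloor f+\lambda\rfloor|\,d\lambda=|\nabla f|\,\m_i$, and for the second the coarea formula for $\zeta_b$. The result is
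\begin{equation}\label{average}
\int\eta\,d\mu_i\le\sum_{a\ge1}\int\eta_a|\nabla f_a|\,d\m_i
+C\sum_{a\ge1,\,b\ge0}\int_{\spt\eta_a\cap\spt\eta_b}e_{ab}\,d\m_i,
\end{equation}
where $C$ depends only on the $\eta_a$, and the mean jumps are
\[
e_{ab}=\int_0^1\big|\lfloor f_a+\lambda\rfloor-g_{ab}(\lfloor f_b+\lambda\rfloor)\big|\,d\lambda\quad(b\ge1),\qquad e_{a0}=|f_a-w_{a,i}|.
\]
For $e_{a0}$ we have used the identity $\int_0^1|\lfloor t+\lambda\rfloor-k|\,d\lambda=|t-k|$, valid for $k\in\mathbb Z$.

\smallskip
\emph{Step 3: the limit.} For $b\ge1$ the function $e_{ab}$ is continuous on $Z$. By the same identity, $e_{ab}\le|f_a-s_a|+|f_b-s_b|$ a.e.\ on $V_a\cap V_b\cap X$. In the terms with $b=0$, the functions $w_{a,i}$ converge to $w_a=s_a$, boundedly and locally uniformly off the closed $\m$-null set $M_\infty$. So \eqref{average}, \eqref{weak} and (A) give
\[
\int\eta\,d\mu\le\sum_{a\ge1}\left(\limsup_{i\to\infty}\int\eta_a|\nabla f_a|\,d\m_i+C\int_{\spt\eta_a}|f_a-s_a|\,d\m\right).
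\]
Choose $f_a$ by mollifying $s_a$ in a chart and extending the result to $Z$ by Lemma \ref{ext}. The right side can then be made at most $\sum_a\int\eta_a\,d|Ds_a|=\int\eta\,d\|T+Y\|$ plus an arbitrarily small error. This proves \eqref{goal}, and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Appendix}

The following way of moving functions to nearby spaces is standard; compare \cite{Ch}.

\begin{lemma}\label{ext}
Let $X$ be smooth, and let $\varphi\ge0$ be continuous with compact support $K\subset Z_0$. Let $f$ be smooth near $K\cap X$ in $X$, and let $\delta>0$. There is a Lipschitz function $F$ on $Z$ with $F=f$ on $K\cap X$ and
\[
\limsup_{i\to\infty}\int\varphi|\nabla F|\,d\m_i\le\int\varphi\,(|\nabla f|+\delta)\,d\m.
\]
\end{lemma}

\begin{proof}
Cover $K\cap X$ by finitely many balls $U_l$, so small that the Lipschitz constant $L_l$ of $f$ on $U_l\cap X$ is at most $\inf_{U_l\cap X}|\nabla f|+\delta$. Let $F_l$ be an $L_l$-Lipschitz extension of $f|_{U_l\cap X}$ to $Z$. Let $\psi_l$ be a Lipschitz partition of unity near $K\cap X$ subordinate to the $U_l$, and put $F=\sum_l\psi_lF_l$. For large $i$, almost everywhere on $K\cap X_i$,
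\[
|\nabla F|\le\sum_l\psi_lL_l+\sum_l|F_l-F|\,|\nabla\psi_l|.
\]
The last sum tends to zero uniformly, since $F_l=F$ on $\spt\psi_l\cap K\cap X$. Now apply $\m_i\wto\m$ to the continuous function $\varphi\sum_l\psi_lL_l$.
\end{proof}

\end{document}
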